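\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}

\begin{document}
\title[Spreading, blocking and forced waves]{Spreading, blocking and forced waves for diffusive competition systems in shifting environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a strong and a weak competitor whose habitats recede at a constant speed. Giletti and Guo determined their spreading behavior outside an interval of speeds, and showed by examples that inside it the strong species may or may not invade. We close this gap for arbitrary habitat profiles and initial data: the strong species either spreads at full speed or stays within a bounded distance of the edge of its habitat, and the threshold is sharp. In the interior of the gap, all solutions spread if and only if there is no localized forced wave with fast decay. We also describe the dynamics near the edge. Except at two critical speeds, all but countably many members of any ordered family of solutions converge there to a forced wave.
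\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the large time behavior of two competing species whose habitats recede at a speed $s>0$:
\begin{equation}\label{P}
\begin{cases}
u_t=d_1u_{xx}+r_1u[\alpha_1(x-st)-u-av], & x\in\R,\ t>0,\\
v_t=d_2v_{xx}+r_2v[\alpha_2(x-st)-bu-v], & x\in\R,\ t>0.
\end{cases}
\end{equation}
All constants are positive and $a<1<b$, so that $u$ is the strong competitor. The functions $\alpha_i$ are of class $C^1$, need not be monotone, and satisfy
\[
-\infty<\alpha_i(-\infty)<0,\qquad \alpha_i\le\alpha_i(+\infty)=1 .
\]
We call $(u_0,v_0)$ \emph{admissible} if both functions are continuous, take values in $[0,1]$, are not identically zero, and have supports bounded from above. This is the setting of Giletti and Guo \cite{GG}, where the bound $\alpha_i\le1$ is used implicitly.

Such models go back to \cite{PL,BDNZ}. For one species with logistic growth, survival is decided by comparing $s$ with the invasion speed \cite{LBSF}. The forced waves, that is, the solutions depending only on $x-st$, are described in \cite{BF}. Under a weak Allee effect, Bouhours and Giletti \cite{BG} found a range of speeds in which an ordered family of initial data passes from extinction to spreading at a single value of the parameter. For two competitors we refer to \cite{YWZ} for persistence, to \cite{DLL} for forced waves, and to \cite{DLN} for a free boundary model with weak competition. General monotone systems in shifting habitats are studied in \cite{YZ}.

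The relevant speeds come from the homogeneous system, in which $\alpha_1\equiv\alpha_2\equiv1$. Set
\[
s_i^*=2\sqrt{d_ir_i},\qquad s_{lin}=2\sqrt{d_1r_1(1-a)},
\]
\[
\lambda(c)=\frac{c-\sqrt{c^2-s_{lin}^2}}{2d_1},\qquad \beta(c)=\frac{c^2}{4d_1}-r_1 .
\]
Let $s_{mtf}\in[s_{lin},s_1^*]$ be the minimal speed of the traveling fronts connecting $(1,0)$ to $(0,1)$. If $s_1^*<s_2^*$, the nonlocally pulled speed $s_{nlp}\in[s_{lin},s_1^*)$ of Girardin and Lam \cite{GL} is the smallest $c\ge s_{lin}$ such that
\begin{equation}\label{nlp}
\lambda(c)(s_2^*-c)\le\beta(s_2^*).
\end{equation}
The inequality is strict for $s_{nlp}<c<s_2^*$, since its left side decreases. If $s_1^*\ge s_2^*$ we put $s_{nlp}=s_1^*$. Finally, let
\[
s_{GL}=\max\{s_{nlp},s_{mtf}\}.
\]
By \cite{GL}, this is the spreading speed of $u$ in the homogeneous system when $s_1^*\ne s_2^*$. What is known about $u$ in \eqref{P} is the following.

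\begin{theorem}[\cite{GG}, Theorems 1.2 and 1.3]\label{thm:GG}
Assume $s_1^*\neq s_2^*$ and take admissible data. If $s\ge s_1^*$, then $u\to0$ uniformly. If $s<s_{nlp}$, then $(u,v)\to(1,0)$ in all moving frames with speed in $(s,s_{GL})$. If $s_{GL}<s<s_1^*$, then $u\to0$ in all moving frames with speed other than $s$.
\end{theorem}

This leaves out the interval $[s_{nlp},s_{GL}]$. It is nondegenerate when $s_{mtf}>s_{nlp}$, which is possible because $s_{mtf}$ may exceed $s_{lin}$ \cite{HH}. For $s$ in its interior, \cite[Proposition~1.4]{GG} gives one choice of $\alpha_1,\alpha_2$ and of the data for which $u$ invades, and another choice for which it does not. Theorem~\ref{thm:GG} also leaves out the case $s_1^*=s_2^*$ and, for $s<s_1^*$, the frame with speed $s$. We address these three points.

\subsection{Spreading or blocking}

Write $z=x-st$. We say that $u$ \emph{spreads} if $s<s_{GL}$ and, for every $c\in(s,s_{GL})$,
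\[
\lim_{Z\to\infty}\limsup_{t\to\infty}\sup_{st+Z\le x\le ct}\big(|u-1|+v\big)=0 .
\]
We say that $u$ is \emph{blocked} if
\[
\lim_{Z\to\infty}\limsup_{t\to\infty}\sup_{|z|\ge Z}u=0 .
\]
Blocking includes extinction. We write $(u,v)\preceq(\tilde u,\tilde v)$ if $u\le\tilde u$ and $v\ge\tilde v$. A family of admissible data indexed by $\theta$ in an interval is \emph{ordered} if it is injective and increasing for $\preceq$. Data carry the topology of locally uniform convergence.

\begin{theorem}\label{thm:1}
Let $0<s<s_1^*$ and $\bar s=\max\{s,s_{GL}\}$, and take admissible data. For each $\ep>0$, uniformly as $t\to\infty$,
\begin{align*}
&u\to0\ \text{ for } x/t\notin(s-\ep,\bar s+\ep),\qquad v\to0\ \text{ for } x/t\notin(s-\ep,s_2^*+\ep),\\
&v\to1\ \text{ for } \bar s+\ep\le x/t\le s_2^*-\ep .
\end{align*}
Moreover:
\begin{enumerate}[$(i)$]
\item If $s<s_{nlp}$, then $u$ spreads.
\item If $s_{nlp}\le s<s_{GL}$, then $u$ either spreads or is blocked. The set of data for which $u$ spreads is open, and it contains $(u_0(\cdot-X),v_0)$ for all large $X$.
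\item If $s>s_{GL}$, then $u$ is blocked.
\item If $u$ is blocked, then for every $c\in(s,s_2^*)$,
\[
\lim_{Z\to\infty}\limsup_{t\to\infty}\sup_{st+Z\le x\le ct}|v-1|=0 .
\]
If in addition $s>s_{nlp}$, then $u\le C(e^{-\nu|z|}+e^{-\nu t})$ for some $C,\nu>0$.
\end{enumerate}
\end{theorem}

No value of $s<s_1^*$ is excluded, and $s_1^*=s_2^*$ is allowed. Statement $(i)$ is essentially contained in Theorem~\ref{thm:GG} when $s_1^*\ne s_2^*$. Our proofs do not use Theorem~\ref{thm:GG}.

\subsection{The dynamics near the edge of the habitat}

A \emph{forced wave} is a solution $(U,V)(x-st)$ of \eqref{P} with values in $[0,1]^2$. Adapting the terminology of \cite{BG}, we call it a \emph{ground state} if
\[
U>0,\qquad V(+\infty)=1,\qquad U(z)=O(e^{-\lambda_0z})\ \text{ as } z\to+\infty,
\]
where $\lambda_0=s/(2d_1)$. For $s<s_2^*$ there is a unique forced wave $(0,V_*)$ with $V_*>0$ (Lemma~\ref{lem:Vstar}). Its stability is measured by
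\[
\Lambda=\sup_{y\in H^1(\R),\ \|y\|_{L^2}=1}\int_\R\Big[\Big(r_1(\alpha_1-aV_*)-\frac{s^2}{4d_1}\Big)y^2-d_1(y')^2\Big]dz .
\]
Our second result says exactly when the comparison of $s$ with $s_{GL}$ predicts the fate of $u$.

\begin{theorem}\label{thm:2}
Let $s_{nlp}<s<s_1^*$.
\begin{enumerate}[$(i)$]
\item If $s<s_{GL}$, then $u$ spreads for all admissible data if and only if there is no ground state.
\item If $s>s_{GL}$, then $u\to0$ uniformly for all admissible data if and only if there is no ground state.
\item If $\Lambda>0$, then $\liminf_{t\to\infty}u(st,t)>0$ for all admissible data. If $\Lambda<0$, then $u\to0$ uniformly for some admissible data.
\end{enumerate}
\end{theorem}

No nondegeneracy is assumed, either of the ground states or, in $(i)$ and $(ii)$, of $(0,V_*)$. The third result gives the profile of the solution up to its first front.

\begin{theorem}\label{thm:3}
Let $0<s<s_1^*$ with $s\notin\{s_{nlp},s_{GL}\}$, and take an ordered family of data. For all but countably many $\theta$ there is a forced wave $(U,V)$ such that
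\[
\lim_{t\to\infty}\sup_{x\le ct}\big(|u(x,t)-U(x-st)|+|v(x,t)-V(x-st)|\big)=0 .
\]
If $u$ spreads, this holds for all $c<s_{GL}$, and $(U,V)(+\infty)=(1,0)$. If $u$ is blocked, it holds for all $c<s_2^*$, and $(U,V)$ is either $(0,V_*)$ or a ground state.
\end{theorem}

There are sharp thresholds, both in the data and in the relative position of the two habitats.

\begin{corollary}\label{cor}
Let $s_{nlp}\le s<s_{GL}$.
\begin{enumerate}[$(i)$]
\item For a continuous ordered family indexed by $\theta>0$, there is $\theta^*\in[0,\infty]$ such that $u$ spreads if $\theta>\theta^*$ and is blocked if $\theta\le\theta^*$. If $s>s_{nlp}$, $\Lambda\ne0$ and $0<\theta^*<\infty$, then $\liminf_{t\to\infty}u(st,t)>0$ for $\theta=\theta^*$.
\item Let $s>s_{nlp}$, let $\alpha_2$ be nondecreasing, and replace it by $\alpha_2(\cdot-h)$. There is $h^*\in\R$ such that $u$ always spreads if $h>h^*$, while both spreading and blocking occur if $h<h^*$.
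\end{enumerate}
\end{corollary}

Two natural improvements of these statements are false.

\begin{proposition}\label{prop:sharp}
Assume $s_1^*<s_2^*$.
\begin{enumerate}[$(i)$]
\item If $s_{nlp}<s<s_{GL}$, there are nondecreasing $\alpha_1,\alpha_2$ for which $\Lambda>0$ and a ground state exists.
\item Let $s=s_{nlp}$. For any $\alpha_1$ there is a nondecreasing $\alpha_2$ for which $u$ is never blocked. If $s_{lin}<s<s_{GL}$, one can also arrange that $\Lambda<0$ and that a ground state exists.
\end{enumerate}
\end{proposition}

In case $(i)$, $u$ never dies out, and some datum $(u_0,v_0)$ is blocked. All but countably many of the solutions issued from $(\theta u_0,v_0)$, $0<\theta\le1$, then converge to ground states. So the scalar picture of \cite{BG}, in which localized survival occurs for at most one value of $\theta$, fails for the system. By $(ii)$, the speed $s=s_{nlp}$ cannot in general be added to Theorem~\ref{thm:2}, nor $s=s_{GL}$ to Theorem~\ref{thm:1}$(iii)$.

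We do not know whether the exceptional set in Theorem~\ref{thm:3} can be nonempty. We also do not study convergence near the edge at the two critical speeds.

\subsection*{Plan of the paper}
Sections~\ref{s:scalar} and~\ref{s:hom} collect facts on scalar equations and on the homogeneous system. Theorem~\ref{thm:1} is proved in Section~\ref{s:dich}. The main step there iterates a finite time estimate, in the spirit of \cite{LLW,YZ}.

Section~\ref{s:conv} proves Theorem~\ref{thm:3}. Its model is Hirsch's generic convergence theorem \cite{Hi}. That theorem does not apply directly, because the front of $v$ leaves every compact set while it keeps pulling on $u$, and because ordered data do not give strongly ordered tails. We use barriers of Fife--McLeod type \cite{FM} instead.

Section~\ref{s:ground} contains the remaining proofs. Its fixed point argument is inspired by the Dancer--Hess alternative \cite{DH}.

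\section{Preliminaries: the scalar case}\label{s:scalar}

All solutions take values in $[0,1]^2$, and those with admissible data are positive for $t>0$. We call a function of $z$ alone \emph{stationary}. By parabolic estimates, $|u_x|\le k_0$ for $t\ge1$, where $k_0$ depends neither on the solution nor on $\alpha_2$.

\subsection{Exponential bounds}

For small $\nu>0$, the function $e^{\nu z}+e^{-\nu t}$ is a supersolution of both equations on a left half-line where $\alpha_i\le\alpha_i(-\infty)/2$. Hence all solutions satisfy
\begin{equation}\label{left}
u+v\le C(e^{\nu z}+e^{-\nu t}).
\end{equation}
Next, suppose $u_0\le m\mathbf 1_{x\le X}$. Comparison with an exponential solution of $u_t=d_1u_{xx}+r_1u$ gives, for $0<\lambda\le c/(2d_1)$,
\begin{equation}\label{right}
u\le m\,e^{cX/2d_1}\,e^{-\lambda(x-ct)-\beta(c)t}\qquad\text{for }x\ge ct .
\end{equation}
In particular $u\to0$ uniformly on $x\ge ct$ if $c>s_1^*$. The same holds for $v$ if $c>s_2^*$.

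\subsection{A single species facing climate change}

The next lemma is a form of the classical construction of \cite{AW}.

\begin{lemma}\label{lem:KPP}
Let $0<c<s_2^*$ and $0<\delta_0<1$. There are $\delta_1,\ell>0$ with the following property. Let $J(t)$, $t_0\le t\le t_1$, be a compact interval of the $x$-axis whose endpoints have constant speeds in $[0,c]$, and let $J^\ell(t)$ be its $\ell$-neighborhood. Assume that $\alpha_2-bu\ge1-\delta_1$ on $J^\ell(t)$, and that $v(\cdot,t_0)\ge\vartheta_0(1-\delta_0)$ on $J^\ell(t_0)$ for some $\vartheta_0\in(0,1]$. Then
\[
v\ge(1-\delta_0)\vartheta(t)\ \text{ on } J(t),\qquad \vartheta(t)=\min\{1,\vartheta_0e^{r_2\delta_1(t-t_0)}\}.
\]
The analogous statement holds for $u$ when $c<s_1^*$.
\end{lemma}

\begin{proof}
Take $2\delta_1<\delta_0$ with $c^2<4d_2r_2(1-2\delta_1)$, and solve
\[
d_2\varphi''+c\varphi'+r_2\varphi(1-2\delta_1-\varphi)=0,\qquad\varphi(0)=1-\delta_0,\quad\varphi'(0)=0 .
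\]
The origin is a focus, so $\varphi$ decreases until it vanishes at some $\ell>0$. Extend it by zero. Since $\varphi'\le0$, the function $\vartheta(t)\varphi(\operatorname{dist}(x,J(t)))$ is a subsolution of the $v$-equation.
\end{proof}

If $c\ge s$ and $\alpha_2-bu\ge1-\delta_1$ for $z\ge Z$, then
\[
\underline V_Z(z)=\varphi\big((Z+\ell-z)_+\big)
\]
is a stationary subsolution. It is supported in $[Z,\infty)$ and equals $1-\delta_0$ on $[Z+\ell,\infty)$. The lemma also shows, for $s<s_2^*$, that a positive stationary solution $V\le1$ of the $v$-equation with $u=U(z)$ satisfies
\begin{equation}\label{Vto1}
U(+\infty)=0\ \Longrightarrow\ V(+\infty)=1 .
\end{equation}
This limit is uniform over any family in which the limit of $U$ is uniform.

The following lemma is essentially known \cite{BF,LBSF}.

\begin{lemma}\label{lem:Vstar}
Let $s<s_2^*$ and consider the $v$-equation with $u=0$. It has a unique stationary solution with $0<V_*\le1$. The solution $\bar v$ with initial value $1$ decreases to $V_*$ uniformly. Any entire solution with values in $[0,1]$ and $\liminf_{z\to+\infty}\inf_tv>0$ equals $V_*$.
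\end{lemma}

\begin{proof}
The function $\bar v$ decreases to a stationary solution $V_*\ge\underline V_Z$, for $Z$ large. By \eqref{left} and \eqref{Vto1}, every positive stationary solution has limits $0$ at $-\infty$ and $1$ at $+\infty$. In particular the convergence is uniform.

Let $V\le V_*$ be another such solution. Let $k=\sup_{z\ge z_0}V_*/V$, where $\alpha_2<0$ on $(-\infty,z_0]$. The maximum principle gives $kV\ge V_*$ on $\R$. If $k>1$, the strict supersolution $kV$ touches $V_*$, which is impossible. So $V=V_*$.

An entire solution as in the statement lies between the solutions started at time $-n$ from $\vartheta_0\underline V_Z$ and from $1$, for suitable $\vartheta_0$ and $Z$. Both tend to $V_*$ as $n\to\infty$.
\end{proof}

The number $\Lambda$ is the limit of the principal Dirichlet eigenvalues $\Lambda_n$ of $d_1\partial_z^2+s\partial_z+r_1(\alpha_1-aV_*)$ on $(-n,n)$.

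\begin{lemma}\label{lem:pers}
Let $s<s_2^*$ and take admissible data. If $\Lambda>0$, then $\liminf_{t\to\infty} u(st,t)>0$. If $\Lambda\ge0$ and $\ep>0$, then $u\ge e^{-\ep t}$ for $|z|\le1$ and large $t$.
\end{lemma}

\begin{proof}
We have $v\le\bar v=V_*+o(1)$. Let $\phi_n$ be the eigenfunction for $\Lambda_n$, with $n$ large. For large $t$, a small multiple of $\phi_n(z)$, respectively of $e^{-\ep t/2}\phi_n(z)$, is a subsolution of the $u$-equation.
\end{proof}

For $s<s_1^*$, both lemmas hold with the two species exchanged. We denote by $U_*$ the analogue of $V_*$.

\section{Preliminaries: the homogeneous competition system}\label{s:hom}

\subsection{Comparison principle and known results}

A nonnegative pair $(\overline u,\underline v)$ is an \emph{upper-lower solution} of \eqref{P} if it satisfies the first equation with $\ge$ and the second with $\le$. Corners of the appropriate sign are allowed. Lower-upper solutions are defined symmetrically. As is classical, such pairs can be compared with solutions in the order $\preceq$; see \cite[Section~2]{GL}. The solution issued from a stationary pair of either kind is monotone in time in the variables $(z,t)$, and it converges locally uniformly to a forced wave.

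We use two results on the homogeneous system. The first is due to Lewis, Li and Weinberger \cite{LLW,LWL}. In the second, existence is due to Kan-on \cite{K}, and for the decay rate see \cite{WXZ}.

\begin{theorem}\label{thm:hom}
Let $\alpha_1\equiv\alpha_2\equiv1$.
\begin{enumerate}[$(i)$]
\item If $0\le u_0\le1$ is continuous, compactly supported and nonzero, and $v_0\equiv1$, then $(u,v)\to(1,0)$ uniformly on $|x|\le ct$ for each $c<s_{mtf}$.
\item For $c>s_{mtf}$ there is a solution $(U,V)(x-ct)$ with limits $(1,0)$ at $-\infty$ and $(0,1)$ at $+\infty$, such that $U'<0<V'$ and $U(\xi)e^{\lambda(c)\xi}$ has a positive limit at $+\infty$.
\end{enumerate}
\end{theorem}

In $(ii)$, the equation for $U$ then gives $U'/U\to-\lambda(c)$ at $+\infty$.

\subsection{An upper-lower solution}

The next construction is a simple substitute for \cite[Proposition~1.5]{GL}.

\begin{lemma}\label{lem:wave}
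Let $s_{mtf}<c_1<c$, and let $(U,V)$ be a front with speed $c_1$. For small $\eta>0$ set
\[
\overline U=\min\{1,(1+2\eta)U\},\qquad\underline V=(V-\eta)_+ .
\]
Then $(\overline U,\underline V)(x-ct-X)$ is an upper-lower solution of \eqref{P}, provided that $\alpha_2\ge1-\eta/4$ on the support of its second component.
\end{lemma}

\begin{proof}
Since $\alpha_1\le1$ and $\underline V\ge V-\eta$, the first inequality follows from
\[
(c-c_1)|U'|/U\ge r_1\eta(a-2U).
\]
This is clear where $U\ge1/2$. Elsewhere $|U'|/U$ is bounded from below, so it holds for small $\eta$.

Where $V>\eta$, the second inequality follows from
\[
r_2\eta\Big[1-bU-V-(V-\eta)\big(\tfrac34-2bU\big)\Big]\le(c-c_1)V' .
\]
For $\eta<1/2$, the bracket is negative outside a compact set independent of $\eta$. Near $-\infty$ this is because $b>1$, and near $+\infty$ because $V-\eta$ stays away from $0$. On the compact set $V'$ is bounded from below, and we take $\eta$ small.
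\end{proof}

\section{The system facing climate change: spreading or blocking}\label{s:dich}

\subsection{A few lemmas}

We first show that a population of a given size, located far enough ahead of the edge, can no longer be caught.

\begin{lemma}\label{lem:escape}
Let $\delta\in(0,1/2)$, $k\ge k_0$ and $0\le c<s_{mtf}$. There are $Z,T>0$, independent of $\alpha_2$, with the following property. Suppose that a solution satisfies
\[
u(x,t_0)\ge\delta-k|x-x_0|\quad\text{for all }x,\qquad x_0-st_0\ge Z .
\]
Then $u\ge1-\delta$ and $v\le\delta$ at every point $(x_0+c'\tau,t_0+\tau)$ with $0\le c'\le c$ and $\tau\ge T$ that lies in $\{z\ge Z\}$.
\end{lemma}

When $t_0\ge1$, the first hypothesis follows from $u(x_0,t_0)\ge\delta$.

\begin{proof}
Consider the solution of the homogeneous system with data $((\delta-k|x|)_+,1)$. By Theorem~\ref{thm:hom}$(i)$, there is $T\ge1$ such that it satisfies $u\ge1-\delta/2$ and $v\le\delta/2$ for $|x|\le c\tau$ and $T\le\tau\le2T$.

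Now $(u,v)$ lies above the solution of \eqref{P} with $\alpha_2$ replaced by $1$ and with data $((\delta-k|x-x_0|)_+,1)$ at time $t_0$. After translation, this solution converges locally uniformly to the homogeneous one as $x_0-st_0\to\infty$. This proves the claim for $T\le\tau\le2T$, if $Z$ is large.

For larger $\tau$, the segment from $(x_0,t_0)$ to the given point lies in $\{z\ge Z\}$. Cut it into pieces of duration between $T$ and $2T$, and iterate, using $1-\delta\ge\delta$.
\end{proof}

The next lemma expresses the nonlocal pulling of \cite{GL}.

\begin{lemma}\label{lem:pull}
Let $s<c<s_{nlp}$ and take admissible data. There are $\delta>0$ and increasing affine functions $x_\tau,t_\tau$ of $\tau$ such that $\lim_{\tau\to\infty} x_\tau/t_\tau>c$ and $u(x_\tau,t_\tau)\ge\delta$ for large $\tau$.
\end{lemma}

\begin{proof}
Choose
\[
c_1>\max\{s_1^*,s_2^*\},\quad g_1>\beta(c_1),\quad 0\le c_2<s_{lin},\quad 0<g_2<r_1(1-a)-\frac{c_2^2}{4d_1}
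\]
in such a way that
\begin{equation}\label{mean}
\frac{c_1g_2+c_2g_1}{g_1+g_2}>c .
\end{equation}
This is possible in each of the three cases below.
\begin{itemize}
\item If $s_1^*\ge s_2^*$, take $c_2=0$, and let $c_1\to s_1^*$ and $g_1\to0$.
\item If $s_{nlp}=s_{lin}$, take $c_2>c$.
\item Otherwise \eqref{nlp} is an equality at $s_{nlp}$. Put $\lambda=\lambda(s_{nlp})$ and $c_2=2d_1\lambda$. The limiting values $c_1=s_2^*$, $g_1=\lambda(s_2^*-s_{nlp})$ and $g_2=\lambda(s_{nlp}-c_2)$ make the quotient equal to $s_{nlp}$.
\end{itemize}

Let $\Psi_i(y)=e^{-c_iy/2d_1}\cos(\pi y/2L_i)$ for $|y|<L_i$, and $\Psi_i=0$ elsewhere. On its support,
\[
d_1\Psi_i''+c_i\Psi_i'=-\Big(\frac{c_i^2}{4d_1}+\frac{d_1\pi^2}{4L_i^2}\Big)\Psi_i .
\]
Take $L_1>L_2$, both large. In the frame with speed $c_1$ we have $\alpha_1-av\to1$. So a small multiple of $e^{-g_1t}\Psi_1(x-c_1t)$ is a subsolution for large $t$. Hence, for some $k>0$ and all large $\tau$, the function
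\[
ke^{-g_1\tau+g_2(t-\tau)}\,\Psi_2\big(x-c_1\tau-c_2(t-\tau)\big)
\]
lies below $u$ at $t=\tau$.

Since $v\le1$, this function is a subsolution as long as its prefactor is at most a small constant $\delta$ and its support lies where $z$ is large. Let $t_\tau$ be the time at which the prefactor reaches $\delta$, and let $x_\tau=c_1\tau+c_2(t_\tau-\tau)$. Then $x_\tau/t_\tau$ tends to the quotient in \eqref{mean}. In particular $z$ is large along the whole segment from $(c_1\tau,\tau)$ to $(x_\tau,t_\tau)$. Comparison gives the result.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $s_1^*<s_2^*$, $s_{GL}<c_1<c<s_2^*$ and $c\ge s$. For admissible data there are $c'\in(\max\{c,s_1^*\},s_2^*)$ and $X,T>0$ such that
\[
(u,v)\preceq(\overline U,\underline V)(x-ct-X)\qquad\text{for }t\ge T,\ x\le c't ,
\]
where $(\overline U,\underline V)$ is given by Lemma~\ref{lem:wave}.
\end{lemma}

\begin{proof}
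By \eqref{nlp}, we can choose $c'$ close to $s_2^*$ with $\lambda(c_1)(c'-c)<\beta(c')$. Then \eqref{right} gives $u(c't,t)\le U((c'-c)t)$ for large $t$. Also $v(c't,t)\to1$, by Lemma~\ref{lem:KPP} with $J(t)=\{c't\}$. So the inequality holds on $x=c't$ for $t\ge T$, where $T$ is independent of $X\ge0$.

Take $X$ so large that $(\overline U,\underline V)(x-cT-X)=(1,0)$ for $x\le c'T$, and that the condition on $\alpha_2$ in Lemma~\ref{lem:wave} holds. The comparison principle concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

\emph{Step 1: the general limits, $(iii)$ and the first part of $(iv)$.} If $s_1^*\ge s_2^*$, the general limits follow from \eqref{left} and \eqref{right}. If $s_1^*<s_2^*$, we also apply Lemma~\ref{lem:upper} with $c$ slightly larger than $\bar s$, and then Lemma~\ref{lem:KPP} with $J(t)=[(\bar s+\ep)t,(s_2^*-\ep)t]$. The choice $c=s$ in Lemma~\ref{lem:upper} gives $(iii)$. Lemma~\ref{lem:KPP} with $J(t)=[st+Z,ct]$ gives the first part of $(iv)$.

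\emph{Step 2: proof of $(ii)$.} Suppose that $s<s_{mtf}$ and that $u$ is not blocked. By \eqref{left}, there are $\delta>0$ and points with $t\ge1$ and $z$ arbitrarily large at which $u\ge\delta$. We may take $\delta$ as small as we wish. Lemma~\ref{lem:escape}, used with all speeds $c'\in[s,c]$, then yields the limit in the definition of spreading for every $c<s_{mtf}$. In case $(ii)$ we have $s_{GL}=s_{mtf}$, so the alternative follows.

Fix $c\in(s,s_{mtf})$, and let $Z$ correspond to $\delta=1/4$ and $k=k_0$. Then $u$ spreads if and only if $u>1/4$ at some point with $t\ge1$ and $z\ge Z$. This condition is open in the data. For the translates of $u_0$, apply Lemma~\ref{lem:escape} at $t_0=0$.

\emph{Step 3: proof of $(i)$.} Let $s<c<s_{nlp}$. If $st\le x\le ct$ and $t$ is large, then $x=x_\tau$ for some large $\tau$, and $t-t_\tau$ is large. Lemma~\ref{lem:escape} with speed $0$ gives the required limit for this $c$. In particular $u$ is not blocked, and Step~2 covers any remaining $c<s_{mtf}$.

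\emph{Step 4: the exponential bound.} Let $s_{nlp}<s<s_1^*$. By \eqref{nlp}, we can fix $\lambda_1\in(\lambda(s),\lambda_0)$, $\hat c>0$ and small $\delta_0,\gamma>0$ such that $s_1^*<s+\hat c<s_2^*$ and
\begin{equation}\label{const}
\lambda_1\hat c+\gamma<\beta(s+\hat c),\qquad d_1\lambda_1^2-s\lambda_1+r_1(1-a+a\delta_0)<-2\gamma .
\end{equation}
The second inequality remains true when $\lambda_1$ is increased up to $\lambda_0$. By \eqref{right},
\begin{equation}\label{far}
u\le C(X)\,m\,e^{-\lambda_1z-\gamma t}\qquad\text{for }z\ge\hat ct,\ \text{ if }u_0\le m\mathbf 1_{x\le X}.
\end{equation}
If $u$ is blocked, then $v\ge1-\delta_0$ for $R\le z\le\hat ct$ and $t\ge T$, with $R$ and $T$ large. Comparison in this region, together with \eqref{far}, gives
\begin{equation}\label{steep}
u\le e^{-\lambda_0(z-R)}+Ce^{-\lambda_1z-\gamma t}\qquad\text{for }z\ge R,\ t\ge T .
\end{equation}
With \eqref{left}, this completes the proof. \qed

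\section{The system facing climate change: convergence to forced waves}\label{s:conv}

From now on we use the variables $(z,t)$ and the vector $w=(u,-v)$. Then $\preceq$ becomes the componentwise order, and upper-lower solutions become supersolutions. The system is autonomous:
\[
w_t=\D w+f(z,w),\qquad \D=\operatorname{diag}(d_1,d_2)\partial_z^2+s\partial_z .
\]
For $w=(u,-v)$ and $p=(\tilde u,-\tilde v)$, set
\[
B(w,p)=\begin{pmatrix}r_1(\alpha_1-u-\tilde u-av)&r_1a\tilde u\\ r_2b\tilde v&r_2(\alpha_2-bu-v-\tilde v)\end{pmatrix}.
\]
This matrix is cooperative, and
\begin{equation}\label{mv}
f(z,w)-f(z,p)=B(w,p)(w-p)=B(p,w)(w-p).
\end{equation}

\subsection{Control of the tails}

We treat two settings together.
\begin{enumerate}
\item[(B)] Here $s_{nlp}<s<s_1^*$, and the solutions of interest are blocked. We call $v$ the \emph{resident} and $u$ the \emph{visitor}, and we put $e_*=(0,-V_*)$. The constants $\lambda_1,\hat c,\delta_0$ are those of \eqref{const}.
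\item[(S)] Here $s<s_{GL}$, and the solutions of interest spread. The resident is $u$, the visitor is $v$, and $e_*=(U_*,0)$. We fix $\hat c\in(0,s_{GL}-s)$ and $0<\delta_0<\min\{1-a,1-1/b\}$.
\end{enumerate}
The index of the visitor is $j$, and that of the resident is $j'$.

A family $\F$ of functions of $z$ is \emph{tight} if the following limits hold uniformly over $\F$. As $z\to-\infty$, $u+v\to0$. As $z\to+\infty$, $u=O(e^{-\lambda_0z})$ and $v\to1$ in setting (B), while $(u,v)\to(1,0)$ in setting (S). In setting (B), the tight forced waves are $e_*$ and the ground states.

A \emph{limit solution} of $w$ is a locally uniform limit of $w(\cdot,t_n+\cdot)$ with $t_n\to\infty$. The values of the limit solutions form a set $\omega(w)$, which is tight by Theorem~\ref{thm:1}, \eqref{left} and \eqref{steep}. The resident density of a limit solution is bounded from below on compact sets, uniformly in time. Its visitor density is either positive or identically zero. In the second case the limit solution is $e_*$, by Lemma~\ref{lem:Vstar}.

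Fix a small $\ep>0$, with $\lambda_1+\ep<\lambda_0$ in setting (B). Let $\rho$ be a smooth positive vector function such that $\rho=e^{-\ep z}(1,1)$ for $z\le-1$ and, for $z\ge1$,
\[
\rho=(e^{-\lambda_1z},e^{\ep z})\ \text{ in (B)},\qquad\rho=e^{\ep z}(1,1)\ \text{ in (S)}.
\]
Let $\tilde\rho$ be smooth and positive, with $\tilde\rho=e^{-\ep|z|/2}\rho$ for $|z|\ge1$. Decrease $\gamma$ as needed, so that in particular $\gamma\le\ep\hat c$. Then, for any tight $\F$ and all large $R$, the matrix $B=B(w,p)$ satisfies
\begin{equation}\label{tail}
\D\rho+B\rho\le-\gamma\rho,\qquad\D\tilde\rho+B\tilde\rho\le-\gamma\tilde\rho,\qquad|B|\tilde\rho\le C\tilde\rho .
\end{equation}
This holds for $p\in\F$ at all points with $z\le-R$, and at all points with $z\ge R$ where the resident density of $w$ is at least $1-\delta_0$. Here $|B|$ is the matrix of absolute values. To check \eqref{tail}, note the following.
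\begin{itemize}
\item On the left, $B_{ii}\le r_i\alpha_i$ and the other entries tend to $0$.
\item On the right in (B), the first row follows from \eqref{const} and $\tilde u\rho_2=o(\rho_1)$. The second row follows from $B_{22}\le r_2(\delta_0-\tilde v)$ and $\rho_1=o(\rho_2)$.
\item On the right in (S), the row sums are at most $r_1(\delta_0-1+a)+o(1)$ and $r_2(1-b+b\delta_0)+o(1)$.
\end{itemize}

For a solution $w$ of the relevant kind, $p\in\omega(w)$, and large $R$ and $t$, we also have
\begin{equation}\label{bdry}
\begin{gathered}
\text{the resident density of $w$ is at least $1-\delta_0$ on }[R,\hat ct],\\
|w-p|\le Ce^{-\gamma t}\rho\quad\text{at }z=\hat ct .
\end{gathered}
\end{equation}
Finally, if $w(t_n)$ with $t_n\to\infty$, or a tight sequence, converges locally uniformly, then it converges in the norm $\max_i\|\cdot_i/\rho_i\|_\infty$. In setting (B) these facts use \eqref{steep}. We write $\|P\|_R$ for the maximum of $|P_1|$ and $|P_2|$ on $[-R,R]$.

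\begin{lemma}\label{lem:MP}
Let $B(z,t)$ be bounded and cooperative.
\begin{enumerate}[$(i)$]
\item Assume that \eqref{tail} holds and that $Q_t\le\D Q+BQ$ for $|z|>R$, $t\le0$. If $Q\le C\rho$ there, and $Q\le0$ for $|z|=R$, then $Q\le0$ for $|z|\ge R$, $t\le0$.
\item Let $Q\ge0$ solve $Q_t=\D Q+BQ$ on $\R\times[t-n,t]$, and assume that $B_{j'j}$ has a positive lower bound for $|z|\le1$. Then, for any $R>0$,
\[
\int_{t-n}^{t-1}\!\int_{-1}^1Q_j\le CQ_i(z,t)\qquad\text{for }|z|\le R,\ i=1,2,
\]
where $C$ depends only on $n$, $R$ and the bounds on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, compare $Q$ with $Ce^{-\gamma(t+n)}\rho$ on $[-n,0]$ and let $n\to\infty$.

For $(ii)$, let $G^i$ be the heat kernel of $d_i\partial_z^2+s\partial_z$, and let $i'$ be the index other than $i$. Duhamel's formula gives, for some $C_0$,
\begin{equation}\label{duh}
Q_i(t)\ge e^{-C_0\tau}G^i_\tau*Q_i(t-\tau)+\int_0^\tau e^{-C_0\tau'}G^i_{\tau'}*(B_{ii'}Q_{i'})(t-\tau')\,d\tau' .
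\end{equation}
Use the first term when $i=j$, and the second when $i=j'$.
\end{proof}

\subsection{Barriers near a forced wave}

Let $e$ be a tight forced wave and $L=\D+B(e,e)$. Take $R$ so large that \eqref{tail} holds for $B(e,e)$. Let $\mu_n$ be the principal Dirichlet eigenvalue of $L$ on $(-n,n)$. It has a nonnegative eigenfunction $\phi_n$ and is nondecreasing in $n$. Set $\mu(e)=\lim\mu_n$.

Let $N$ be the resident density of $e$. It satisfies $L_{j'j'}N=-r_{j'}N^2$. So for large $K'$ the function $\hat\rho=\rho_{j'}+K'N$, which is comparable to $\rho_{j'}$, satisfies
\begin{equation}\label{res}
L_{j'j'}\hat\rho\le-\gamma_e\hat\rho\quad\text{on }\R,\qquad\text{for some }\gamma_e\in(0,\gamma).
\end{equation}
At $e_*$ the operator $L$ is triangular. Hence $\mu(e_*)$ has the sign of $\Lambda$ in setting (B), and the sign of its analogue in setting (S).

\begin{lemma}\label{lem:psi}
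There are $\kappa\in(0,\gamma/2)$, $K>0$ and a function $\phi$ with $0<\phi\le C\tilde\rho$, $|\D\phi|\le C\tilde\rho$ and $\|\phi\|_R=1$, such that
\[
L\psi+\kappa\psi\le-\kappa\rho\ \text{ on }\R,\qquad
\psi:=\begin{cases}\rho+K\phi&\text{if }\mu(e)<0,\\ \rho-K\phi&\text{if }\mu(e)\ge0.\end{cases}
\]
If $\mu(e)\ge0$, then $L\phi=\mu(e)\phi$.
\end{lemma}

\begin{proof}
Suppose first that $\mu=\mu(e)\ge-\gamma_e/2$. Normalize $\|\phi_n\|_R=1$. For large $n$, \eqref{tail} and the maximum principle give $\phi_n\le C\tilde\rho$. A subsequence therefore converges to a nonzero $\phi\ge0$ with $L\phi=\mu\phi$. If $\phi_j$ vanished identically, then \eqref{res} would give $e^{\mu t}\phi_{j'}\le Ce^{-\gamma_et}\hat\rho$ for all $t>0$, and so $\phi=0$. Thus $\phi_j>0$. Since $B_{j'j}>0$, also $\phi_{j'}>0$.

If $\mu<-\gamma_e/2$, add to $L_{jj}$ a nonnegative multiple of a bump function supported in $(-R,R)$. The limit eigenvalue depends continuously on the multiple and tends to infinity with it, so we can make it equal to $-\gamma_e/2$. The same argument then gives $\phi$ with $L\phi\le-\gamma_e\phi/2$.

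Choose $\kappa$ small. In both cases of the definition of $\psi$, the contribution of $\phi$ to $L\psi+\kappa\psi$ is at most $-\kappa K\phi$. For $|z|\ge R$ we conclude by \eqref{tail}, and for $|z|\le R$ by taking $K$ large.
\end{proof}

Let $\sigma=\pm1$ and $h=\delta e^{-\kappa(t-t_0)}\psi$. A \emph{contact point} for the inequality $\sigma(w-p)\le h$ is a point, at a time $t>t_0$, where one component is an equality while the inequality holds in a backward neighborhood.

\begin{lemma}\label{lem:contact}
Let $\F$ be a tight family containing $e$. For every large $R_1$ there is $\eta\in(0,1)$ with the following property. Let $0<\delta\le\eta$, and let $w,p$ be solutions with $p(t)\in\F$ and $\|p(t)-e\|_{R_1}\le\eta$. Then at any contact point, $z>R_1$ and the resident density of $w$ is less than $1-\delta_0$.

In setting {\rm(B)} with $\sigma=-1$ there is no contact point at all, even if $p$ is only a classical subsolution.
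\end{lemma}

\begin{proof}
Suppose that there is contact in the component $i$. Let $B$ be either of the matrices in \eqref{mv}. Since $B$ is cooperative, at the contact point
\begin{equation}\label{touch}
0\le(\partial_t-\D)\big(\sigma(w-p)-h\big)_i\le\delta e^{-\kappa(t-t_0)}(\D\psi+B\psi+\kappa\psi)_i .
\end{equation}

If $|z|\ge R_1$ and the $i$th row of $B$ satisfies \eqref{tail}, the last factor is at most $-(\gamma-\kappa)\rho_i+C\tilde\rho_i$. This is negative when $R_1$ is large. Taking $B=B(w,p)$, we exclude $z\le-R_1$. We also exclude $z\ge R_1$ when the resident density of $w$ is at least $1-\delta_0$.

If $|z|\le R_1$, take $B=B(p,w)$. Its $i$th row involves only $p$ and $w_i=p_i+\sigma h_i$, so it is within $C\eta$ of the $i$th row of $B(e,e)$. By Lemma~\ref{lem:psi}, the last factor in \eqref{touch} is at most $-\kappa\rho_i+C\eta$. This is negative for small $\eta$.

Finally, consider setting (B) with $\sigma=-1$ and $z\ge R_1$. Then $h>0$, so $u\le\tilde u$ if $i=1$, and $v\ge\tilde v$ if $i=2$. In both cases the $i$th row of $B(p,w)$ satisfies \eqref{tail}. Moreover \eqref{touch} remains valid when $p$ is a subsolution.
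\end{proof}

\begin{proposition}\label{prop:stable}
In either setting, if $\omega(w)$ contains a forced wave $e$ with $\mu(e)\le0$, then $\omega(w)=\{e\}$.
\end{proposition}

\begin{proof}
Take $\F=\omega(w)$ and $R$ large, and suppose $\omega(w)\ne\{e\}$. By Lemma~\ref{lem:MP}$(i)$, $\|w(t)-e\|_R$ does not tend to $0$.

\emph{Step 1: solutions leaving $e$.} Choose times $t_n\to\infty$ with $w(t_n)\to e$. For small $\xi>0$, consider the first time after $t_n$ at which $\|w-e\|_R=\xi$. Its distance to $t_n$ tends to infinity. Centering at these times, we obtain a limit solution $p^\xi$ with
\[
\|p^\xi(t)-e\|_R\le\xi=\|p^\xi(0)-e\|_R\qquad\text{for }t\le0 .
\]
Lemma~\ref{lem:MP}$(i)$, applied to $\pm(p^\xi-e)-C\xi\tilde\rho$, gives $|p^\xi-e|\le C\xi\tilde\rho$ for $t\le0$. Along a sequence $\xi\to0$, the quotient $(p^\xi-e)/\xi$ therefore converges to a function $P$ with
\[
P_t=LP,\quad|P|\le C\tilde\rho\quad\text{for }t\le0,\qquad\|P(0)\|_R=1 .
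\]

\emph{Step 2: $\mu(e)=0$ and $P=\pm\phi$.} If $\mu(e)<0$, comparison gives $|P|\le Ce^{-\kappa(t+n)}\psi$ on $[-n,0]$ for every $n$. Then $P=0$, which is false. So $\mu(e)=0$.

Let $k$ be the supremum of $P_i/\phi_i$ over $|z|\le R$, $t\le0$ and $i=1,2$. Then $Q=k\phi-P$ is nonnegative everywhere, by Lemma~\ref{lem:MP}$(i)$. Some sequence of time translates of $Q$ converges to a solution $\tilde Q\ge0$ on $t\le0$, one component of which has a zero at $t=0$. Lemma~\ref{lem:MP}$(ii)$ gives $\tilde Q_j=0$ for $t\le-1$. Then \eqref{res} gives $\tilde Q_{j'}=0$ there as well.

Since $|Q|\le C\tilde\rho$, it follows that there are $\tau_n\to-\infty$ and $\ep_n\to0$ with $|Q(\tau_n)|\le\ep_n\rho$. The function $e^{-\kappa(t-\tau_n)}\psi+K\phi$ is a supersolution of the linear equation. It equals $\rho$ at $t=\tau_n$ and is at most $\rho+K\phi$ afterwards. Hence $|Q|\le\ep_n(\rho+K\phi)$ on $[\tau_n,0]$, and so $Q=0$. By the normalizations, $P=-\sigma\phi$ with $\sigma=\pm1$.

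\emph{Step 3: the solution cannot return.} Let $R_1\ge R$ and $\eta$ be given by Lemma~\ref{lem:contact}. Fix a small $\xi$ in the sequence, with $\delta:=\xi/K\le\eta$, such that
\[
\sigma(p^\xi(0)-e)\le-\xi\phi+\frac{\xi}{2K}\rho=\delta\psi-\frac\delta2\rho .
\]
Then fix a much smaller $\xi'$ in the sequence, such that for all $t\le0$
\[
|p^{\xi'}(t)-e|\le\delta\rho/8,\qquad\|p^{\xi'}(t)-e\|_{R_1}\le\eta,
\]
and such that $\sigma(e-p^{\xi'}(0))>0$ at $z=0$. Finally choose a large $t_0$ with $|w(t_0)-p^\xi(0)|\le\delta\rho/8$.

For any $t_1>t_0$, put $p(t)=p^{\xi'}(t-t_1)$, and consider the region $z\le\hat ct$, $t_0\le t\le t_1$. The strict inequality $\sigma(w-p)<h$ holds at $t=t_0$ by construction. It holds near $z=-\infty$ because $\psi\to\infty$ there, and on $z=\hat ct$ by \eqref{bdry}. By \eqref{bdry} and Lemma~\ref{lem:contact} there is no contact point. Therefore
\[
\sigma\big(w(t_1)-p^{\xi'}(0)\big)\le\delta e^{-\kappa(t_1-t_0)}\psi\qquad\text{for }z\le\hat ct_1 .
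\]
Let $t_1\to\infty$ with $w(t_1)\to e$. We obtain $\sigma(e-p^{\xi'}(0))\le0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}

By Theorem~\ref{thm:1}, each solution $w^\theta$ of the family falls under setting (B) or (S). For $\theta<\theta'$ and $t>0$, the difference $w^{\theta'}-w^\theta$ is positive. For $i=1,2$, put
\[
m_i(\theta,\theta',t)=\int_{-1}^1(w_i^{\theta'}-w_i^\theta)\,dz,\qquad g_i(\theta)=\inf_{\theta'>\theta}\liminf_{t\to\infty}m_i(\theta,\theta',t).
\]
If $\theta_1<\dots<\theta_N$, then $\sum_{n<N}g_i(\theta_n)\le2$. So $g_1=g_2=0$ outside a countable set. Fix $\theta$ outside this set, and let $w=w^\theta$.

We shall find a forced wave $e\in\omega(w)$ with $\mu(e)\le0$. Proposition~\ref{prop:stable} then gives locally uniform convergence. The uniformity stated in the theorem follows from \eqref{left} and Theorem~\ref{thm:1}.

\emph{Step 1: choice of a limit solution.} There are $\theta_n>\theta$ and $t_n\ge2n$ such that
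\[
m_n:=m_j(\theta,\theta_n,t_n)\to0,\qquad m_j(\theta,\theta_n,t)\ge m_n/2\quad\text{for }t_n-n\le t\le t_n .
\]
Indeed, if the lower limit defining $g_j$ vanishes for some $\theta'$, we take $\theta_n=\theta'$ and times at which $m_j$ reaches a new minimum. Otherwise we take $\theta_n$ for which these lower limits tend to $0$, and late times at which they are almost attained.

Let $p$ be a limit solution along $t_n$. If $p=e_*$, then $\mu(e_*)\le0$ by Lemma~\ref{lem:pers} or its analogue, and we are done. So assume that both densities of $p$ are positive.

\emph{Step 2: a positive solution of the linearized system.} The function
\[
\Phi^n=(w^{\theta_n}-w)(\cdot,t_n+\cdot)/m_n
\]
solves a linear system with matrix $B(w^{\theta_n},w)$. The off-diagonal entries of this matrix converge to positive functions. By \eqref{duh} with $i=j$, both components of $\Phi^n$ are bounded in $L^1_{loc}(\R\times(-\infty,0))$. By interior estimates, a subsequence converges locally uniformly. In particular $w^{\theta_n}(\cdot,t_n+\cdot)\to p$ for $t<0$. So the limit $\Phi\ge0$ satisfies
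\[
\Phi_t=\D\Phi+B(p,p)\Phi,\qquad\int_{-1}^1\Phi_j\,dz\ge\frac12\qquad\text{for }t<0 .
\]
By Lemma~\ref{lem:MP}$(ii)$, both components of $\Phi$ have a positive lower bound on any bounded interval, uniformly for $t\le-1$.

\emph{Step 3: $p$ is stationary.} The function $P=\partial_tp$ solves the same linear system. Interior estimates show that $P$ is bounded, and that $|P_1|$ is bounded by a constant times the supremum of $p_1$ over a unit neighborhood. Hence $|P|\le C\rho$.

Let $M<\infty$ be the supremum of $|P_i|/\Phi_i$ over $|z|\le R$, $t\le-1$ and $i=1,2$. By Lemma~\ref{lem:MP}$(i)$, $|P|\le M\Phi$ on $\R\times(-\infty,-1]$. Suppose $M>0$. Since $P$ is bounded, there is a choice of sign for which one component of $Q=M\Phi\pm P\ge0$ tends to $0$ along points $(z_k,\tau_k)$ with $|z_k|\le R$ and $\tau_k\le-1$. For each fixed $n$, Lemma~\ref{lem:MP}$(ii)$ gives
\[
\int_{\tau_k-n}^{\tau_k-1}\!\int_{-1}^1Q_j\longrightarrow0 .
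\]
But $P_j=\partial_tp_j$, and $p_j$ ranges in an interval of length $1$. So this integral is at least $M(n-1)/2-2$, which is a contradiction for large $n$. Hence $M=0$, and $p$ is a forced wave $e$.

\emph{Step 4: $\mu(e)\le0$.} Otherwise $\mu_n>0$ for some $n$. By Step~2, there is $k>0$ such that $\Phi(t)\ge k\phi_n$ for all $t\le-1$. Comparison gives $\Phi(-1)\ge ke^{\mu_n\tau}\phi_n$ for every $\tau>0$, which is absurd. \qed

\section{The system facing climate change: the role of ground states}\label{s:ground}

In this section we use the notation of setting (B).

\subsection{Two lemmas}

Let $e=(U,-V)$ be a ground state or $e_*$. Let $\delta_1,\ell$ be given by Lemma~\ref{lem:KPP} for the speed $s+\hat c$ and for $\delta_0$. In Lemma~\ref{lem:contact}, take $R_1$ so large that
\[
\rho/2\le\psi\le2\rho,\qquad\alpha_2-b(U+2\rho_1)\ge1-\delta_1\qquad\text{on }[R_1-\ell,\infty).
\]

\begin{lemma}\label{lem:trap}
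Let $\delta\le\eta$, and let $Y\ge R_1$ satisfy $\delta e^{\ep Y}\ge2$. Put $\Gamma(t)=Y+\hat c(t-t_0)$. Assume that a solution satisfies:
\begin{enumerate}[$(a)$]
\item $w(t_0)<e+\delta\psi$ for $z\le Y$;
\item $v(t_0)>1-\delta_0$ on $[R_1-\ell,Y+\ell]$;
\item $u<\frac\delta2e^{-\kappa(t-t_0)}\rho_1$ for $z\ge\Gamma(t)$ and $t\ge t_0$.
\end{enumerate}
Then $w<e+\delta e^{-\kappa(t-t_0)}\psi$ for $z\le\Gamma(t)$ and $t\ge t_0$. In particular $u$ is blocked, and $u\to0$ uniformly if $e=e_*$.
\end{lemma}

\begin{proof}
The inequality holds at $t_0$ and near $z=-\infty$. It holds on $z=\Gamma(t)$ by $(c)$ and because $\kappa\le\ep\hat c$.

Up to the time of a first contact, $u\le U+2\rho_1$ for $z\ge R_1-\ell$. By $(b)$ and Lemma~\ref{lem:KPP}, $v\ge1-\delta_0$ on $[R_1,\Gamma(t)]$ up to that time. Lemma~\ref{lem:contact} then excludes the contact. The last assertion follows from $(c)$ and \eqref{left}.
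\end{proof}

\begin{lemma}\label{lem:fix}
Let $s_{lin}<s<s_{mtf}$ and $s<s_2^*$, and assume that there is no ground state. Then $\Lambda\ge0$. Moreover, there is a tight sequence of classical stationary subsolutions $p_n=(U_n,-V_n)$ with $U_n>0$, which converges locally uniformly to $e_*$.
\end{lemma}

\begin{proof}
\emph{Step 1: a fixed point problem.} Take $\delta_0$ with $r_1(1-a+a\delta_0)<s^2/4d_1$, and let $\delta_1,\ell$ be given by Lemma~\ref{lem:KPP} for the speed $s$. Put $\delta=\delta_1/(2b)$. Let $Z$ be large, so that in particular $\alpha_2\ge1-\delta_1/2$ on $[Z,\infty)$. Take $R\ge Z+\ell$ such that $\alpha_1\le\alpha_1(-\infty)/2$ on $(-\infty,-R]$. Let $\chi$ be a smooth cutoff with $0\le\chi\le1$, equal to $1$ on $[-R,R]$.

For $0<m_0<\delta$, let $\mathcal K$ be the set of $(U,V,m)\in C(\R)^2\times\R$ such that
\[
0\le U\le1,\quad U\le\delta\text{ on }[Z,\infty),\quad\underline V_Z\le V\le V_*,\quad m_0\le m\le\delta .
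\]
It is convex, and closed for locally uniform convergence. Given a point of $\mathcal K$, put $q=r_1(\alpha_1-U-aV)$ and
\[
\zeta=\sup\Big\{\int_\R\Big[\Big(q-\frac{s^2}{4d_1}\Big)y^2-d_1(y')^2\Big]:\ y\in H^1(\R),\ \int_\R\chi y^2=1\Big\}.
\]
Outside $[-R,R]$, the function $q-s^2/4d_1$ is negative and bounded away from zero. So the supremum is attained by a positive function $y$, which is unique and decays exponentially. A suitable multiple $\phi$ of $e^{-\lambda_0z}y$ satisfies
\[
d_1\phi''+s\phi'+q\phi=\zeta\chi\phi,\qquad\max_{z\ge Z}\phi=1 .
\]
We have $\zeta\le r_1$, and a test function supported in $[-1,1]$ bounds $\zeta$ from below. By Harnack's inequality, $|\phi'|\le k\phi$ for some $k\ge k_0$ independent of $Z$ and $R$. We may therefore assume that $Z$ is at least the constant of Lemma~\ref{lem:escape} for $\delta$, $k$ and the speed $s$.

Uniformly on $\mathcal K$ and in $m_0$, we have $\phi\le C\min\{1,e^{-\lambda_0z}\}$. Also $\phi\to0$ uniformly at $-\infty$, where $q$ is negative and bounded away from zero. Together with uniqueness, these bounds show that $\zeta$ and $\phi$ depend continuously on $(U,V)$.

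Define $\tilde U=\min\{1,m\phi\}$. Let $\tilde m$ be the projection of $m-\zeta$ on $[m_0,\delta]$. For a large constant $A$, let $\tilde V$ be the bounded solution of
\[
-d_2\tilde V''-s\tilde V'+A\tilde V=AV+r_2V(\alpha_2-bU-V).
\]
The right side is increasing in $V$, and $\underline V_Z$ and $V_*$ are a subsolution and a supersolution. Hence $\underline V_Z\le\tilde V\le V_*$. The map $(U,V,m)\mapsto(\tilde U,\tilde V,\tilde m)$ thus sends $\mathcal K$ continuously into a compact subset of itself. By the Schauder--Tychonoff theorem it has a fixed point. At the fixed point $V$ solves its equation, so $V>0$, and $V(+\infty)=1$ by \eqref{Vto1}.

\emph{Step 2: the sign of $\zeta$.} Suppose $\zeta<0$. Then $m=\delta$, and $(U,-V)$ is a stationary supersolution. The function $U$ is $k$-Lipschitz, and $U(z_0)=\delta$ for some $z_0\ge Z$. The solution issued from $(U,-V)$ stays below $(U,-V)$. But by Lemma~\ref{lem:escape}, its first component reaches $1-\delta>\delta$ at $z_0$. This is a contradiction.

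So $\zeta\ge0$. At a maximum point of $\phi$ we have $q\ge0$, hence $U<1$. Thus $U=m\phi$ everywhere. If $\zeta=0$ we would have a ground state. Therefore $\zeta>0$, so $m=m_0$ and $(U,-V)$ is a subsolution.

Now let $m_0\to0$. These subsolutions are tight, by the bounds on $\phi$, by $V\le V_*$ and by \eqref{Vto1}. They converge to $e_*$, by Lemma~\ref{lem:Vstar}. By continuity $\zeta\ge0$ at $(0,V_*)$, and this gives $\Lambda\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

\emph{Step 1: blocked solutions, and $(iii)$.} Let $e=(U,-V)$ be a ground state, or let $e=e_*$ if $\Lambda<0$. For small $\delta$ we have $U+\delta\psi_1>0$ and $V-\delta\psi_2<1$ on $\R$. As $z\to-\infty$, these two functions tend to $+\infty$ and $-\infty$ respectively.

Fix $Y$ as in Lemma~\ref{lem:trap}, with $t_0=0$. Take $v_0$ equal to $1$ on a long enough interval, and take $u_0$ small, with a fixed compact support. Then $(a)$ and $(b)$ hold, and $(c)$ follows from \eqref{far}. So $u$ is blocked, and it tends to $0$ uniformly if $e=e_*$. This proves the ``only if'' part of $(i)$. With Lemma~\ref{lem:pers}, it also proves $(iii)$.

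\emph{Step 2: the ``if'' part of $(i)$.} Suppose that there is no ground state and that some solution $w$ is blocked. Take $p_n$ from Lemma~\ref{lem:fix}. We apply Section~\ref{s:conv} to $e=e_*$ and $\F=\{e_*\}\cup\{p_n\}$. Since $\Lambda\ge0$, we have $\psi=\rho-K\phi$.

The function $\bar v-V_*\ge0$ is a subsolution of $\partial_t-L_{22}$. So \eqref{res} gives $\bar v-V_*\le Ce^{-\gamma_et}\rho_2$. The function $Q=(u,\bar v-v)\ge0$ solves the linear system with matrix $B(w,(0,-\bar v))$. By Lemmas~\ref{lem:pers} and~\ref{lem:MP}$(ii)$, for any bounded interval $I$ and large $t$ we have $Q\ge e^{-\gamma_et/2}$ on $I$. Thus
\[
w(t)-e_*\ge e^{-\gamma_et/2}\mathbf 1_I\,(1,1)-Ce^{-\gamma_et}\rho .
\]
Choose $I$ such that $K\phi\le\rho/4$ outside $I$. For large $t_0$ and $\delta=e^{-3\gamma_et_0/4}\le\eta$, we obtain
\[
w(t_0)-e_*\ge\delta(K\phi-\rho/2)=-\delta\psi+\delta\rho/2 .
\]
Hence $p_n-w(t_0)<\delta\psi$ and $\|p_n-e_*\|_{R_1}\le\eta$ for some large $n$.

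We have $p_n-w\le(U_n,1)=o(\rho)$ as $|z|\to\infty$, and Lemma~\ref{lem:contact} excludes contact points. So
\[
p_n-w(t)<\delta e^{-\kappa(t-t_0)}\psi\qquad\text{on }\R,\ \text{ for all }t\ge t_0 .
\]
Every limit solution of $w$ therefore lies above $p_n$. The solution issued from $p_n$ increases and stays below such a limit solution, which is tight. Its limit is a ground state, a contradiction.

\emph{Step 3: proof of $(ii)$.} Let $e=(U,-V)$ be a ground state. For small $\delta$, the function $U-\delta\psi_1$ is less than $1$ and is negative outside a compact set. Also $V+\delta\psi_2>0$. So there are compactly supported admissible data with $e-w(0)<\delta\psi$. As in Step~2, $e-w(t)<\delta e^{-\kappa t}\psi$ for all $t\ge0$. Hence $u$ does not tend to $0$.

Conversely, suppose that there is no ground state. By Lemma~\ref{lem:upper} with $c=s$, all limit solutions lie below a stationary supersolution. The solution issued from this supersolution decreases to a forced wave $(U,-V)$, which still lies above all limit solutions. We have $U=O(e^{-\lambda(c_1)z})$ with $\lambda(c_1)>\lambda(s)$, and $V(+\infty)=1$ by \eqref{Vto1}.

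Take $\lambda\in(\lambda(s),\lambda(c_1))$ with $\lambda<\lambda_0$. On a fixed right half-line, the maximum principle gives $U\le Ce^{-\lambda_0z}+\ep'e^{-\lambda z}$ for every $\ep'>0$. Thus $U=O(e^{-\lambda_0z})$. Since there is no ground state, $U\equiv0$. So $u\to0$ locally uniformly in $z$, and then uniformly because $u$ is blocked. \qed

\subsection{Proof of Corollary \ref{cor}}

$(i)$ The existence of $\theta^*$ follows from Theorem~\ref{thm:1}$(ii)$ and the comparison principle. The case $\Lambda>0$ of the last assertion is Lemma~\ref{lem:pers}.

Let $\Lambda<0$, and suppose that the assertion fails. Then $e_*\in\omega(w^{\theta^*})$. Take $R_1$ large and $\delta=\eta$. For a suitable large $t_0$ and $Y=\hat ct_0$, the solution $w^{\theta^*}$ satisfies $(a)$ and $(b)$ of Lemma~\ref{lem:trap} with $e=e_*$. These conditions are strict and involve only a compact set, so they persist for $\theta$ near $\theta^*$. Condition $(c)$ holds for all $\theta\le\theta^*+1$, by \eqref{far} applied to $w^{\theta^*+1}$. So $u$ is blocked for some $\theta>\theta^*$, a contradiction.

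$(ii)$ By comparison, if $u$ always spreads for one value of $h$, then it does so for all larger values. Note that $V_*$ is replaced by $V_*(\cdot-h)$.

If $-h$ is large, then $V_*(\cdot-h)\ge1-\delta_0$ wherever $\alpha_1>0$. By \eqref{const} we get $\Lambda<0$, so some solutions are blocked.

Next, fix $c\in(s,s_{mtf})$. Take $z_0$ large, beyond the constant $Z$ of Lemma~\ref{lem:escape} for $\delta=1/4$ and $k=k_0$. This constant does not depend on $h$. If $h$ is large, then $V_*(\cdot-h)$ is small on any given neighborhood of $z_0$. By Lemma~\ref{lem:Vstar}, and Lemma~\ref{lem:KPP} for $u$, every solution satisfies $u\ge1/2$ at $z_0$ for large $t$. Hence it spreads.

So $h^*$ is finite. Spreading data exist for every $h$, by Theorem~\ref{thm:1}$(ii)$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

When $s>s_{lin}$, we choose $\delta_0,\delta_1,\ell$ as in the proof of Lemma~\ref{lem:fix}.

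$(i)$ Let $\alpha_2$ be nondecreasing and equal to $1$ on $[0,\infty)$. Put $\delta=\delta_1/b$, and define $L$ by $\delta e^{\lambda_0L}=3$. Take $\xi>0$ so small that $\xi(L+\ell)\le\pi/3$ and
\[
A:=\frac1{r_1}\Big(\frac{s^2}{4d_1}+d_1\xi^2\Big)<1 .
\]
Let $\alpha_1$ be nondecreasing and equal to $A$ on $[-L',\ell]$, with $L'>L$. Since $V_*(-\infty)=0$, we have $\Lambda>0$ when $L'$ is large.

Let $\overline U=1$ for $z\le-L$, and
\[
\overline U=\min\big\{1,\ \delta e^{-\lambda_0z}\cos\big(\xi(\ell-z)_+\big)\big\}\qquad\text{for }z\ge-L .
\]
Then $(\overline U,\underline V_0)$ is a stationary upper-lower solution. Indeed, the first inequality holds on $[-L,\ell]$ by the choice of $A$, and on $[\ell,\infty)$ by the choice of $\delta_0$. The second holds because $b\overline U\le\delta_1$ on $[0,\infty)$.

Let $\phi_n$ be a Dirichlet eigenfunction with $\Lambda_n>0$. For small $\ep'>0$, the pair $(\ep'\phi_n,V_*)$ is a lower-upper solution below $(\overline U,\underline V_0)$. The solution issued from it converges to a forced wave, which is a ground state by \eqref{Vto1}.

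$(ii)$ First replace $\alpha_2$ by a function $\alpha$ with $0<\sup\alpha<1$. Then $\limsup_{t\to\infty}\sup_xv\le\sup\alpha$. So in the proof of Lemma~\ref{lem:pull}, we may replace $a$ by $a\sup\alpha$ in the constraints on $c_2$ and $g_2$. This allows $c_2>s_{lin}$ if $s_{nlp}=s_{lin}$, and otherwise it allows a larger $g_2$. In both cases the quotient in \eqref{mean} can be made larger than $s_{nlp}=s$. By Lemma~\ref{lem:escape} with speed $0$, every solution then satisfies $u>1/2$ at points with arbitrarily large $z$ and $t$.

There is a countable set of admissible data such that every admissible datum lies above one of them. For instance, take tents with rational parameters for $u_0$, and $v_0=\min\{1,(n-x)_+\}$. Enumerate this set so that each element appears infinitely often.

We construct nondecreasing $C^1$ functions $\alpha^n$ with $1-1/n<\sup\alpha^n<1$, and numbers $Z_n$ increasing to infinity, such that $\alpha^{n+1}=\alpha^n$ on $(-\infty,Z_n]$. Given $\alpha^n$, the solution with the $n$th datum satisfies $u>1/2$ at some point with $z,t\ge n$. By continuous dependence, we can choose $Z_n$ so large that this remains true for every nondecreasing $\alpha_2\le1$ equal to $\alpha^n$ on $(-\infty,Z_n]$. We also require $\alpha^n(Z_n)>1-1/n$. For $\alpha_2=\lim\alpha^n$, the comparison principle shows that no solution is blocked.

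If $s>s_{lin}$, choose $Z$ such that $\alpha_1\le0$ on $(-\infty,Z+\ell]$. Start the construction with $\alpha^1\ge1-\delta_1$ on $[Z,\infty)$ and $Z_1\ge Z$. Then $V_*\ge\underline V_Z$, and so $\Lambda<0$. If also $s<s_{GL}$, then $s<s_{mtf}$, and a ground state exists by Lemma~\ref{lem:fix}. \qed

\end{document}
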